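\documentclass[12pt]{amsart}
\usepackage{amsmath,latexsym,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[The Minimal Resolution Conjecture in the range of quadrics]
{The Minimal Resolution Conjecture Holds for Almost All Numbers of Points in the Range of Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a set of $s$ general points in $\PP^n$ over an algebraically closed field of any characteristic, with $n+1\leq s\leq\binom{n+2}{2}$. The known counterexamples to Lorenzini's Minimal Resolution Conjecture lie in this range. We prove that the conjecture holds whenever $n+1$ divides $s$, and that it fails for fewer than $2n\sqrt{n+2}$ of the roughly $n^2/2$ values of $s$. More precisely, each Betti number of the linear strand has exactly the predicted value outside an explicit interval of fewer than $n$ values of $s$. As a consequence, $\nu(n+1)$ general points have a pure resolution for every divisor $\nu\leq (n+2)/2$ of $n+2$.
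\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic and $R=k[x_0,\dots,x_n]$, with $n\geq 1$. For a set $X$ of $s$ distinct points spanning $\PP^n$, with homogeneous coordinate ring $A$, we put
$$a_i=\dim_k[\Tor_i^R(A,k)]_{i+1},\qquad b_i=\dim_k[\Tor_i^R(A,k)]_{i+2}.$$
The numbers $a_1,a_2,\dots$ form the linear strand of the resolution of $A$.

The end of this strand is well understood. Green's Strong Castelnuovo Lemma \cite{Green} characterizes the sets in linearly general position with $a_{n-1}\neq 0$. Ghezzi \cite{Gh} removed the hypothesis on the position, proving a conjecture of Cavaliere, Rossi and Valla \cite{CRV}. Much less is known about the rest of the strand, even when the points are general.

Suppose that $X$ is general and that
\begin{equation}\label{range}
n+1\leq s\leq\binom{n+2}{2}.
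\end{equation}
Apart from the last one, these are the values of $s$ for which $X$ lies on a quadric. The $a_i$ and $b_i$ are then the only Betti numbers of $A$ in positive homological degree, and
\begin{equation}\label{euler}
a_p-b_{p-1}=\binom{n}{p-1}(s_p-s),\qquad\text{where}\quad s_p=\frac{(n+1)(n+2)}{p+1}.
\end{equation}
In this range the Minimal Resolution Conjecture (MRC) of Lorenzini \cite{L} reads as follows.

\begin{Conjecture}\label{MRC}
For every $p=1,\dots,n$, one has $b_{p-1}=0$ if $s\leq s_p$, and $a_p=0$ if $s\geq s_p$.
\end{Conjecture}

By (\ref{euler}), this determines all the Betti numbers.

The MRC is true when $s$ is very large compared to $n$, by Hirschowitz and Simpson \cite{HS}, but their bound is far outside (\ref{range}). It is also known for $n\leq 4$, for $s\leq n+4$, and for $s$ close to $\binom{n+2}{2}$; references are collected in the introduction of \cite{EP}. Green and Lazarsfeld \cite{GL} proved that $b_{p-1}=0$ for $s\leq 2n+2-p$. When $s$ is close to $2n$, further information comes from hyperplane sections of curves, through the theorems of Voisin \cite{V1}, \cite{V2} and of Farkas and Kemeny \cite{FK}. For the analogous problem for points on general curves see \cite{FL}.

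On the other hand, Conjecture~\ref{MRC} is false as stated. Schreyer's computations pointed to $11$ points in $\PP^6$, $12$ points in $\PP^7$ and $13$ points in $\PP^8$. Eisenbud and Popescu \cite{EP} confirmed these examples and found an infinite family. Together with Schreyer and Walter \cite{EPSW} they showed that for $n\geq 6$, $n\neq 9$, the conjecture fails whenever
$$n+2+\sqrt{n+2}\ \leq\ s\ \leq\ n+\tfrac12\big(3+\sqrt{8n+1}\big).$$
This left open whether failure is the rule or the exception in the range (\ref{range}).

We show that it is the exception. Observe that
$$s_p=n+2+(n-p)\,\frac{n+2}{p+1}.$$
Our main theorem says that Conjecture~\ref{MRC} becomes true once the last fraction is rounded.

\begin{Theorem}\label{main2}
Let $X$ be a set of $s$ general points in $\PP^n$, with $s$ as in {\rm (\ref{range})}, and let $1\leq p\leq n$.
\begin{enumerate}
\item If $s\leq n+2+(n-p)\left\lfloor\dfrac{n+2}{p+1}\right\rfloor$, then $b_{p-1}=0$.

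\smallskip

\item If $s\geq n+2+(n-p)\left\lceil\dfrac{n+2}{p+1}\right\rceil$, then $a_p=0$.
\end{enumerate}
\end{Theorem}

For given $p<n$, at most $n-p-1$ values of $s$ are left undecided, and none if $p+1$ divides $n+2$. Replacing the floor in (1) by $1$ gives the bound of Green and Lazarsfeld. The case $p=n-1$ is the consequence of the Strong Castelnuovo Lemma for general points: $a_{n-1}=0$ exactly when $s\geq n+4$. For $p=n-2$ and $n\geq 5$ the only undecided value is $s=n+5$. For $n=6,7,8$ these are Schreyer's three examples, so the rounding cannot be omitted.

\begin{Corollary}\label{mostly}
Let $s$ be as in {\rm (\ref{range})}.
\begin{enumerate}
\item If $n+1$ divides $s$, then the MRC holds for $s$ general points in $\PP^n$.

\item The MRC fails for fewer than $2n\sqrt{n+2}$ values of $s$.

\item If $\lfloor s/(n+1)\rfloor^2\geq n+2$, then the assertion of Conjecture~\ref{MRC} fails for at most one $p$.
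\end{enumerate}
\end{Corollary}

\begin{Corollary}\label{pure}
Suppose that $n+2=\nu(p+1)$ with $\nu\geq 2$ and $p\geq 1$. Then the coordinate ring of $\nu(n+1)$ general points in $\PP^n$ has a pure resolution. Its degrees are the integers from $0$ to $n+2$ other than $1$ and $p+1$.
\end{Corollary}

We do not determine the Betti numbers inside the undecided intervals, and we do not treat $s>\binom{n+2}{2}$.

\medskip

Our starting point is the one of \cite{CRV} and \cite{Gh}: when the coordinate points belong to $X$, a linear syzygy is square free and can be studied coefficient by coefficient. We let the remaining points collide with the coordinate points. A nontrivial syzygy then gives a nonconstant function on some $(p+1)$-subset of the variables, and we want the equations to force all these functions to be constant. To arrange this we place the variables on a circle and choose a starting point on each $(p+1)$-subset, as in the cycle lemma of Dvoretzky and Motzkin \cite{DM}. The new ingredient is that these starting points also define weights, for which the equations have a block diagonal initial form.

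\medskip

The paper is organized as follows. Section~\ref{prelim} reduces the problem to the rank of an explicit matrix. Section~\ref{paths} contains the combinatorics. In Section~\ref{mainresult} we restate Theorem~\ref{main2} in terms of ranks and compute the initial form of the matrix. Section~\ref{proof} finds the rank of this initial form and deduces the corollaries.

\section{Preliminaries}\label{prelim}

Put $N=n+1$ and $[N]=\{1,\dots,N\}$, and write $x_N$ for $x_0$. Let $V=R_1$, and let $e_1,\dots,e_N\in V^*$ be the basis dual to $x_1,\dots,x_N$. We fix $p$ with $1\leq p\leq n$.

For $z\in V^*$ let $\iota_z$ denote contraction with $z$, and define
$$\Phi_z:\wedge^pV\otimes V\longrightarrow\wedge^{p-1}V,\qquad \omega\otimes v\longmapsto z(v)\,\iota_z\omega .$$
If $z\neq0$, the image of $\Phi_z$ is $\wedge^{p-1}(\ker z)$, which has dimension $\binom{n}{p-1}$. Let $r(s)$ be the rank of $(\Phi_{z_1},\dots,\Phi_{z_s})$ for general $z_1,\dots,z_s\in V^*$. This is the largest rank attained by any $s$ vectors. Finally, let
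$$h=N\binom Np-\binom N{p+1}=s_p\binom n{p-1}.$$

\begin{Lemma}\label{koszul}
Let $X$ be a set of $s$ general points, with $s$ as in {\rm (\ref{range})}. Then $[\Tor_i^R(A,k)]_j=0$ for $j\geq i+3$, and
$$a_p=h-r(s),\qquad b_{p-1}=s\binom n{p-1}-r(s).$$
\end{Lemma}

\begin{proof}
Represent the points by vectors $z_1,\dots,z_s\in V^*$. They span $V^*$ and impose independent conditions on quadrics. Hence $A_1=V$, and evaluation identifies $A_d$ with $k^s$ for $d\geq2$. Under this identification the Koszul differential acts on the $i$-th factor of $k^s$ as $\iota_{z_i}$. Contraction with a nonzero vector is exact, which gives the first assertion.

The numbers $a_p$ and $b_{p-1}$ are the dimensions of the homology at the two middle terms of
$$\wedge^{p+1}V\longrightarrow\wedge^pV\otimes V\longrightarrow\wedge^{p-1}V\otimes A_2\longrightarrow\wedge^{p-2}V\otimes A_3 .$$
The first map is injective, the second is $(\Phi_{z_1},\dots,\Phi_{z_s})$, and the third has kernel $\bigoplus_i\wedge^{p-1}(\ker z_i)$.
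\end{proof}

In particular (\ref{euler}) holds.

\medskip

For a $p$-subset $T\subset[N]$ let $x_T\in\wedge^pV$ be the corresponding basis element. We write an element of $\wedge^pV\otimes V$ as
$$\sigma=\sum_{T,\,b}\sigma(T,b)\,x_T\otimes x_b .$$

Choose integers $m_1,\dots,m_N\geq0$, and vectors $y_{a,i}\in V^*$ for $a\in[N]$ and $1\leq i\leq m_a$. These will be tangent directions at the coordinate point $e_a$. We define a matrix $M$ as follows.
\begin{itemize}
\item Its columns are indexed by the pairs $(T,b)$ with $|T|=p$ and $b\in[N]\setminus T$.
\item Its rows are indexed by the triples $(T,a,i)$ with $|T|=p$, $a\in T$ and $1\leq i\leq m_a$.
\item The row $(T,a,i)$ is the linear form
\end{itemize}
\begin{equation}\label{row}
\sum_{b\in[N]\setminus T}y_{a,i}(x_b)\Big(\pm\sigma(T,b)\pm\sigma\big((T\cup\{b\})\setminus\{a\},\,a\big)\Big).
\end{equation}
The signs are the ones produced by the next proof, and their values will not matter. No column occurs twice in (\ref{row}).

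\begin{Lemma}\label{collide}
We have $r(N+m_1+\dots+m_N)\geq p\binom Np+\rk M$.
\end{Lemma}

\begin{proof}
Consider the vectors $e_a$ and $e_a+\varepsilon y_{a,i}$, with $\varepsilon\in k$. We have
$$\Phi_{e_a+\varepsilon y_{a,i}}=\Phi_{e_a}+\varepsilon\Psi_{a,i}+\varepsilon^2\Phi_{y_{a,i}},$$
where
$$\Psi_{a,i}(\omega\otimes v)=y_{a,i}(v)\,\iota_{e_a}\omega+e_a(v)\,\iota_{y_{a,i}}\omega .$$
For $\varepsilon\neq0$, the maps attached to our vectors therefore have the same common kernel as the maps $\Phi_{e_a}$ and $\Psi_{a,i}+\varepsilon\Phi_{y_{a,i}}$. For general $\varepsilon$ the dimension of this kernel is at most its dimension at $\varepsilon=0$.

The common kernel of the $\Phi_{e_a}$ is defined by the equations $\sigma(T,a)=0$ for $a\in T$. It has codimension $p\binom Np$, and the $\sigma(T,b)$ with $b\notin T$ are coordinates on it. For $\sigma$ in this subspace and $a\in T$, the coefficient of $x_{T\setminus\{a\}}$ in $\Psi_{a,i}(\sigma)$ is (\ref{row}). The inequality follows.
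\end{proof}

\section{Paths attached to subsets of the variables}\label{paths}

In this section we fix an integer $\nu\geq1$ and nonnegative integers $\ell_a,m_a$, for $a\in[N]$, such that
\begin{equation}\label{lengths}
\ell_a+m_a=\nu\quad\text{for all }a,\qquad\qquad \ell_1+\dots+\ell_N=\nu(p+1)-1 .
\end{equation}
We extend $\ell$ and $m$ to $\ZZ$ with period $N$. For $S\subset[N]$ and $t\in\ZZ$, we write $t\in S$ when $t$ is congruent modulo $N$ to an element of $S$. All intervals are intervals of integers.

To $S\subset[N]$ we attach the function $f_S:\ZZ\to\ZZ$ given by
$$f_S(0)=0,\qquad f_S(t)-f_S(t-1)=\begin{cases}\ \ \ell_t&\text{if }t\notin S,\\ -m_t&\text{if }t\in S.\end{cases}$$
By (\ref{lengths}),
\begin{equation}\label{drift}
f_S(t+N)=f_S(t)+\nu(p+1-|S|)-1 .
\end{equation}

First let $|U|=p+1$. Then $f_U$ drops by $1$ in each period, so we can define
$$\tau(U)=\max\{t\in\ZZ \mid f_U(t)\geq0\}.$$
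The \emph{depth} $d_U(c)$ of $c\in U$ is the integer in $[1,N]$ congruent to $c-\tau(U)$ modulo $N$. Distinct elements of $U$ have distinct depths. The residue of $\tau(U)$ plays the role of the starting point in the cycle lemma, but we will need the integer $\tau(U)$ itself.

Next let $|T|=p$. Then $f_T$ rises by $\nu-1\geq0$ in each period. We call $u\in\ZZ$ a \emph{record} of $T$ if $f_T(u)\geq f_T(u')$ for all $u'\leq u$. The maximum of $f_T$ on $(-\infty,t)$ is attained in $[t-N,t-1]$. Let $\alpha_T(t)$ be the last point of $(-\infty,t)$ at which it is attained. Equivalently, $\alpha_T(t)$ is the last record smaller than $t$. Thus
$$1\leq t-\alpha_T(t)\leq N,\qquad \alpha_T(t+N)=\alpha_T(t)+N .$$
An \emph{arc} of $T$ is an interval $(\alpha,\alpha']$, where $\alpha<\alpha'$ are consecutive records. Two integers lie in the same arc exactly when $\alpha_T$ takes the same value on them. Modulo $N$, the arcs form a partition of $\ZZ/N\ZZ$. We put
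$$\gamma_T(t)=\alpha_T(t)+Nf_T(\alpha_T(t)).$$

The following lemma describes how $\tau(T\cup\{b\})$ varies as $b$ moves around the circle.

\begin{Lemma}\label{keylemma}
Let $|T|=p$.
\begin{enumerate}
\item For all $t$, we have $\gamma_T(t+N)=\gamma_T(t)+\nu N$.

\item Let $t<t'$. If $t$ and $t'$ lie in the same arc, then $\gamma_T(t')=\gamma_T(t)$. Otherwise $\alpha_T(t')>\alpha_T(t)$ and $\gamma_T(t')>\gamma_T(t)$.

\item Let $b\in[N]\setminus T$ and $U=T\cup\{b\}$. Then
$$\tau(U)=\gamma_T(b)\qquad\text{and}\qquad d_U(b)=b-\alpha_T(b).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from (\ref{drift}). Part (2) holds because $f_T$ is nondecreasing on the set of records.

For (3), the steps of $f_U$ and $f_T$ differ only at integers congruent to $b$. Since $0\in[b-N,b-1]$, the two functions agree on $[b-N,b-1]$. Every integer can be written uniquely as $u+jN$ with $u$ in this interval, and by (\ref{drift})
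$$f_U(u+jN)=f_T(u)-j .$$
To find the largest such integer with $f_U\geq0$, we first take $j$ as large as possible, and then $u$ as large as possible. So $j$ is the maximum of $f_T$ on $[b-N,b-1]$, and $u$ is the last point where it is attained. That is, $u=\alpha_T(b)$ and $j=f_T(\alpha_T(b))$, which gives $\tau(U)=\gamma_T(b)$. In particular $\tau(U)\equiv\alpha_T(b)$ modulo $N$, and the formula for the depth follows.
\end{proof}

We also need two inequalities that hold inside an arc.

\begin{Lemma}\label{counting}
Let $|T|=p$, and let $(\alpha,\alpha']$ be an arc of $T$.
\begin{enumerate}
\item Assume that $\ell_t\leq1$ for all $t$. If $a\in(\alpha,\alpha']$ and $a\in T$, then
$$\sum_{c\in[a,\alpha'],\ c\in T}m_c\ \leq\ \big|\{t\in(a,\alpha'] \mid t\notin T\}\big| .$$

\item Assume that $\ell_t\geq1$ for all $t$. If $b\in(\alpha+1,\alpha']$ and $b\notin T$, then
$$\big|\{t\in(\alpha,b] \mid t\notin T\}\big|\ \leq\sum_{c\in(\alpha,b),\ c\in T}m_c .$$
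\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $\alpha'$ is a record, $f_T(\alpha')\geq f_T(a-1)$. So the sum of the $m_c$ on the left is at most the sum of the $\ell_t$ over the set on the right.

(2) The last maximum of $f_T$ on $(-\infty,b)$ occurs at $\alpha$, and $b-1>\alpha$. Hence $f_T(b-1)\leq f_T(\alpha)-1$, that is,
$$1+\sum_{t\in(\alpha,b),\ t\notin T}\ell_t\ \leq\sum_{c\in(\alpha,b),\ c\in T}m_c .$$
The left side is at least the number of $t\in(\alpha,b]$ with $t\notin T$.
\end{proof}

\section{Main Result}\label{mainresult}

We now state Theorem~\ref{main2} in terms of the function $r$.

\begin{Theorem}\label{main}
Let $1\leq p\leq n$ and $\nu\geq1$ be integers, and put $s=n+2+\nu(n-p)$.
\begin{enumerate}
\item If $\nu(p+1)\leq n+2$, then $r(s)=s\binom n{p-1}$.
\item If $\nu(p+1)\geq n+2$, then $r(s)=h$.
\end{enumerate}
\end{Theorem}

Note that $r(s)\leq s\binom n{p-1}$ always. Also $r(s)\leq h$, because every $\Phi_z$ vanishes on the image of $\wedge^{p+1}V$. Equality in the first bound persists when points are removed, and equality in the second persists when points are added. By Lemma~\ref{koszul}, Theorem~\ref{main2} therefore follows by taking $\nu=\lfloor\frac{n+2}{p+1}\rfloor\geq1$ in (1) and $\nu=\lceil\frac{n+2}{p+1}\rceil$ in (2).

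\medskip

We begin the proof by choosing integers that satisfy (\ref{lengths}).
\begin{itemize}
\item In case (1) we have $0\leq\nu(p+1)-1\leq N$, and we take all $\ell_a\in\{0,1\}$.
\item In case (2) we have $N\leq\nu(p+1)-1\leq\nu N$, and we take all $\ell_a\in[1,\nu]$.
\end{itemize}
In both cases $m_a=\nu-\ell_a\geq0$, and
\begin{equation}\label{total}
N+m_1+\dots+m_N=N+\nu N-\nu(p+1)+1=s .
\end{equation}

Next we choose the tangent directions. Given $a\neq b$ in $[N]$, let $b^+$ be the integer in $(a,a+N)$ congruent to $b$. Thus $b^+=b$ if $b>a$, and $b^+=b+N$ if $b<a$. Put
$$E(a,b)=(b^+-a)+\nu N(b^+-b).$$
For parameters $\zeta\in k^*$ and $c_{a,i,b}\in k$, define $y_{a,i}$ by
$$y_{a,i}(x_a)=0,\qquad y_{a,i}(x_b)=c_{a,i,b}\,\zeta^{E(a,b)}\quad\text{for }b\neq a .$$
Let $M$ be the matrix of Section~\ref{prelim} for these vectors.

For each $p$-subset $T$ we define a smaller matrix $M_T$. Its rows are the pairs $(a,i)$ with $a\in T$ and $1\leq i\leq m_a$. Its columns are the elements $b\in[N]\setminus T$. The entry in position $((a,i),b)$ is $\pm c_{a,i,b}$ if $a$ and $b^+$ lie in the same arc of $T$, and it is zero otherwise. The sign is that of $\sigma(T,b)$ in (\ref{row}).

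\begin{Lemma}\label{initial}
Fix the $c_{a,i,b}$. For general $\zeta$ we have $\rk M\geq\sum_T\rk M_T$.
\end{Lemma}

\begin{proof}
Multiply the column $(T,b)$ of $M$ by $\zeta^{w(T,b)}$ and the row $(T,a,i)$ by $\zeta^{-v(T,a)}$, where
\begin{align*}
w(T,b)&=N\tau(T\cup\{b\})-d_{T\cup\{b\}}(b),\\
v(T,a)&=N\gamma_T(a)+\alpha_T(a)-a .
\end{align*}
This does not change the rank. We compute the exponents of $\zeta$ in the row $(T,a,i)$ of the new matrix.

Fix $b\in[N]\setminus T$, let $U=T\cup\{b\}$, and write $\alpha=\alpha_T$, $\gamma=\gamma_T$. By parts (1) and (3) of Lemma~\ref{keylemma},
$$\tau(U)+\nu(b^+-b)=\gamma(b^+),\qquad d_U(b)=b^+-\alpha(b^+).$$
The first equality gives
\begin{equation}\label{common}
E(a,b)+N\tau(U)-v(T,a)=N\big(\gamma(b^+)-\gamma(a)\big)+b^+-\alpha(a).
\end{equation}
In (\ref{row}) the index $b$ contributes the two columns $(T,b)$ and $(U\setminus\{a\},a)$. Both are attached to the same set $U$. Their exponents are obtained from (\ref{common}) by subtracting $d_U(b)$ and $d_U(a)$, respectively.

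\smallskip

\emph{The column $(T,b)$.} The exponent is
$$N\big(\gamma(b^+)-\gamma(a)\big)+\alpha(b^+)-\alpha(a).$$
Since $a<b^+$, Lemma~\ref{keylemma} (2) shows that it is zero if $a$ and $b^+$ lie in the same arc, and positive otherwise.

\smallskip

\emph{The column $(U\setminus\{a\},a)$.} The exponent is
$$N\big(\gamma(b^+)-\gamma(a)\big)+b^+-\alpha(a)-d_U(a).$$
Suppose that $a$ and $b^+$ lie in the same arc. Then $\tau(U)\equiv\alpha(b^+)=\alpha(a)$ modulo $N$, so $d_U(a)=a-\alpha(a)$. The exponent is then $b^+-a>0$. If they lie in different arcs, then $\gamma(b^+)-\gamma(a)\geq1$ and $d_U(a)\leq N$, so the exponent is at least $b^+-\alpha(a)>0$.

\smallskip

Thus the entries of the new matrix are polynomials in $\zeta$, and its value at $\zeta=0$ is the direct sum of the matrices $M_T$. The rank for general $\zeta$ is at least the rank at $\zeta=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

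It remains to find the rank of each $M_T$. The nonzero entries of $M_T$ are, up to sign, distinct parameters $c_{a,i,b}$. Hence, for general values of the parameters, $\rk M_T$ is the largest number of nonzero entries with no two in the same row or column. We call such a set of entries a \emph{matching}. There are finitely many $T$, so one general choice of the $c_{a,i,b}$ works for all of them.

Choose one representative for each arc of $T$ modulo $N$, and identify $[N]$ with the union of these representatives. Then $M_T$ splits into one block for each arc. Within the block of $(\alpha,\alpha']$, the entry in position $((a,i),b)$ is nonzero exactly when $a<b$.

\subsection{Proof of Theorem~\ref{main} (1)}

Here $\ell_t\leq1$ for all $t$. In the block of $(\alpha,\alpha']$, go through the rows $(a,i)$ in decreasing order of $a$, and assign to each an unused column $b>a$. When we reach $(a,i)$, the number of rows already treated is smaller than
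$$\sum_{c\in[a,\alpha'],\ c\in T}m_c .$$
By Lemma~\ref{counting} (1), this sum is at most the number of columns $b>a$ in the block. So an unused column is always available, and every row is matched.

Therefore the rows of every $M_T$ are independent. Each pair $(a,i)$ occurs in $\binom n{p-1}$ of these matrices, and $p\binom Np=N\binom n{p-1}$. By Lemmas~\ref{collide} and~\ref{initial} and by (\ref{total}),
$$r(s)\geq(N+m_1+\dots+m_N)\binom n{p-1}=s\binom n{p-1}.$$
\hfill$\Box$

\subsection{Proof of Theorem~\ref{main} (2)}

Here $\ell_t\geq1$ for all $t$. In the block of $(\alpha,\alpha']$, discard the column $\alpha+1$ if it is present. Go through the other columns $b$ in increasing order, and assign to each an unused row $(a,i)$ with $a<b$. When we reach $b$, the number of columns already treated is smaller than
$$\big|\{t\in(\alpha,b] \mid t\notin T\}\big| .$$
By Lemma~\ref{counting} (2), this is at most the number of rows $(a,i)$ of the block with $a<b$. So every column that was not discarded is matched.

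If the column $b$ of $M_T$ is discarded, then $b$ has depth $1$ in $U=T\cup\{b\}$, by Lemma~\ref{keylemma} (3). Each $U$ has at most one element of depth $1$. Hence at most $\binom N{p+1}$ columns are discarded in all. The matrices $M_T$ have $(N-p)\binom Np$ columns in total, so Lemmas~\ref{collide} and~\ref{initial} and equation (\ref{total}) give
$$r(s)\geq p\binom Np+(N-p)\binom Np-\binom N{p+1}=h .$$
This completes the proof of Theorem~\ref{main}, and with it the proof of Theorem~\ref{main2}.
\hfill$\Box$

\subsection{Proof of the corollaries}

For $1\leq p\leq n$ put $\xi_p=(n+2)/(p+1)$. Suppose that the assertion of Conjecture~\ref{MRC} fails for $p$. By (\ref{euler}), both $a_p$ and $b_{p-1}$ are then nonzero. Theorem~\ref{main2} gives
\begin{equation}\label{window}
n+2+(n-p)\lfloor\xi_p\rfloor<s<n+2+(n-p)\lceil\xi_p\rceil .
\end{equation}
For any $\nu$ we have
$$n+2+(n-p)\nu=(n+1)\nu+(p+1)(\xi_p-\nu).$$
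So (\ref{window}) implies
\begin{equation}\label{window2}
\lfloor\xi_p\rfloor<\frac s{n+1}<\lceil\xi_p\rceil .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{mostly}]
(1) No integer $s/(n+1)$ satisfies (\ref{window2}).

(2) At most $\sqrt{n+2}-1$ values of $p$ satisfy $p+1\leq\sqrt{n+2}$. For each of them, fewer than $n$ values of $s$ satisfy (\ref{window}). For all other $p$ we have $\xi_p<\sqrt{n+2}$, and (\ref{window}) forces
$$0<s-(n+2)<n\big(\sqrt{n+2}+1\big).$$
Adding the two counts gives the bound.

(3) Let $\mu=\lfloor s/(n+1)\rfloor$, and suppose that the assertion fails for $p<p'$. By (\ref{window2}), both $\xi_p$ and $\xi_{p'}$ lie strictly between $\mu$ and $\mu+1$. But
$$\xi_p-\xi_{p'}=\frac{(p'-p)\,\xi_p\,\xi_{p'}}{n+2}>\frac{\mu^2}{n+2}\geq1,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pure}]
The number $s=\nu(n+1)=s_p$ satisfies (\ref{range}), and Corollary~\ref{mostly} (1) applies. By (\ref{euler}), for $1\leq i\leq n$ we have $a_i\neq0$ exactly when $i<p$, and $b_i\neq0$ exactly when $i\geq p$.
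\end{proof}

\begin{remark}{\rm
For $\nu(n+1)$ general points in the range (\ref{range}), Corollary~\ref{mostly} (1) and (\ref{euler}) give the exact length of the linear strand. For $1\leq p\leq n$,
$$a_p\neq0\quad\Longleftrightarrow\quad\nu(p+1)\leq n+1 .$$
Likewise, for $0\leq p\leq n$, property $N_p$ (that is, $b_0=\dots=b_p=0$) holds if and only if $\nu(p+2)\leq n+2$.}
\end{remark}

\begin{remark}{\rm
The introduction of \cite{EP} also raises the Artinian analogue of the MRC. Let $\mathfrak m$ be the maximal ideal $(x_1,\dots,x_n)$ of $k[x_1,\dots,x_n]$, and let $Q$ be a general space of quadrics of codimension $s-n-1$. An Artinian reduction of $A$ has Hilbert function $(1,n,s-n-1)$, so it is defined by an ideal $(Q')+\mathfrak m^3$, with $Q'$ of the same codimension as $Q$. Betti numbers are upper semicontinuous on the Grassmannian of such spaces. Hence Theorem~\ref{main2} and its corollaries also hold for $k[x_1,\dots,x_n]/((Q)+\mathfrak m^3)$.}
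\end{remark}

\end{document}
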